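\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bM}{{\bf M}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ol}{\overline}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{{\em Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{\bf Recovering a Smooth Curve From Three of its Projections\\
\large Applications to Computational Vision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a $C^\infty$ curve in real projective space is determined by
its plane projections. The projection operators are unknown, no point
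correspondences are given, and only fragments of the projected curves
need be visible. The curve is not assumed to be algebraic, analytic or
generic.

We prove that three projections, from almost every triple of centers,
determine the visible part of the curve and the three operators if and
only if no arc of the curve lies in a plane, on a twisted cubic or on a
rational quartic. The only remaining ambiguities are the choice of a
projective basis and the local projective symmetries of the curve. The
number three cannot be lowered.

The proof reduces the question to holomorphic families of
reconstructions. These are shown to be trivial by a transcendence
argument for non-algebraic curves and by monodromy for algebraic ones.
In computational vision, the result is a uniqueness theorem for
structure from motion based on curves alone.
\end{abstract}

%=====================
\section{Introduction}

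Let $X$ be a curve in $\R\PP^3$, of class $C^\infty$ and otherwise
arbitrary. It is projected from three centers $\bO_1,\bO_2,\bO_3$ by
$3\times4$ matrices $\bM_1,\bM_2,\bM_3$. We are given the three plane
sets $Y_i=\bM_i(X)$, or fragments of them, and nothing else. The problem
is to decide whether these data determine $X$ and the $\bM_i$.

Two ambiguities cannot be avoided. For $\bA\in\PGL_4$, the curve
$\bA^{-1}X$ and the matrices $\bM_i\bA$ produce the same images. In
addition, if a projective transformation carries one piece of $X$ onto
another, as happens for a helix, then a single camera can be displaced
by it without any change in the corresponding fragment of its image.

Kaminski, Fryers and Teicher \cite{KFT} treated this problem for two
generic projections of a smooth algebraic curve. Their generalized
Kruppa equations leave finitely many relative positions of the cameras
when the class of the projected curves is at least $7$. These equations
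involve all the complex tangents through the epipoles, so they need the
whole algebraic curve. Two projections of a short smooth arc put no
local constraint on the cameras.

We show that three projections solve the problem for every smooth curve,
with an exact list of exceptions. Suppose that no arc of $X$ lies in a
plane or on a rational curve of degree at most $4$. Then, for almost
every triple of centers, any curve and any cameras which produce
fragments of $Y_1,Y_2,Y_3$ are the true ones, up to the two ambiguities
above. If $X$ has such an arc, this fails for a set of triples of
positive measure. This is Theorem \ref{main}.

We first study holomorphic arcs and a single projection. An arc which is
not exceptional is determined by a general two-parameter family of its
projections (section \ref{sec:one}).

We then turn to three projections, and consider a false reconstruction
that depends holomorphically on the three centers (section
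\ref{sec:three}). When one center moves, the false fundamental matrix of
the other two views must move with at least two parameters. We prove
that it cannot do so.

Next we return to smooth curves (section \ref{sec:smooth}). If false
reconstructions exist for a set of centers of positive measure, Sard's
theorem gives a formal family of them, and a theorem of Seidenberg turns
it into a holomorphic one. The last section gives the consequences for
computational vision and compares them with earlier work.

Throughout, \emph{general} means outside a proper algebraic or analytic
subset, and \emph{very general} means outside a countable union of such
subsets. The sign $\cong$ denotes equality up to a non-zero factor.

%=============================
\section{Projection operators}

Until section \ref{sec:smooth} we work over $\C$. A \emph{projection
operator} is a $3\times4$ matrix of rank $3$, and its kernel is its
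\emph{center}. For two operators with distinct centers, the two images
of a point satisfy a bilinear equation, the \emph{epipolar equation}.
Its matrix, the \emph{fundamental matrix}, has rank $2$. Giving it up to
scale amounts to giving a point in each image plane (the
\emph{epipoles}) and a homography between the pencils of lines through
these points. It determines the pair of operators modulo $\PGL_4$
\cite{HZ}.

An \emph{arc} is a holomorphic immersion $X$ of a disc into $\PP^3$.
Discs and parameter spaces will be replaced by smaller open sets
whenever convenient. The Zariski closure $\ol X$ is irreducible. We call
$X$ \emph{algebraic} if $\ol X$ is a curve, and \emph{transcendental}
otherwise.

\begin{definition}
An arc is \emph{admissible} if it lies neither in a plane nor on a
rational curve of degree at most $4$.
\end{definition}

The homogeneous coordinates of $X$ span a space $V$ of functions,
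defined up to a common factor. When $X$ is not planar, $V$ is identified
with the linear forms on $\PP^3$. A point $\bO$ then corresponds to a
three-dimensional subspace, or \emph{net}, $W_\bO\subset V$. A line
corresponds to a pencil $\langle m,zm\rangle\subset V$. We say that the
line \emph{induces} the function $z$, which is defined up to homography.

\begin{lemma}\label{quadric}
Let $X$ be admissible.
\begin{enumerate}
\item $X$ lies on at most one quadric, unless $\ol X$ is an elliptic
quartic.
\item Two distinct lines inducing the same function lie on a quadric
containing $X$.
\item The lines inducing a given function form a family of dimension at
most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two quadrics containing $X$ are irreducible and meet in a curve of
degree $4$, which gives (1). For (2), let $\langle m,zm\rangle$ and
$\langle\tilde m,z\tilde m\rangle$ be the pencils. The quadratic form
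$m\cdot(z\tilde m)-(zm)\cdot\tilde m$ is non-zero and vanishes on $X$
and on both lines. The lines in (3) are parametrized by $\PP(N)$, where
$N=V\cap z^{-1}V$. If $\dim N\ge3$, the successive requirements
$m\in N$, $zm\in N$, $z^2m\in N$ impose at most three linear conditions
on $m\in V$. Then $V=m\langle1,z,z^2,z^3\rangle$ for some $m$, and
$\ol X$ is a twisted cubic.
\end{proof}

If $X$ is algebraic and not planar, a line induces a covering of $\PP^1$
by the normalization of $\ol X$. The line is \emph{uniform} if the
monodromy group is the full symmetric group. We use the following
theorem of Pirola and Schlesinger \cite{PS}, which allows arbitrary
singularities and lines meeting the curve: \emph{the non-uniform lines
form a set of dimension at most $2$.} It contains the classical fact
that only finitely many centers project $\ol X$ non-birationally, since
the general line through such a center is not uniform.

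We also need an elementary case of the inequality for limit linear
series \cite{EH}. Let $S_d$ be the space of binary forms of degree $d$,
viewed as polynomials of degree at most $d$ in $t$.

\begin{lemma}\label{limit}
Let $\sigma_\nu\in\PGL_2$ converge, up to scale, to a matrix of rank one
with kernel $a\in\PP^1$ and image $b\in\PP^1$. Let $\Lambda_\nu$ be
subspaces of $S_d$ with $\Lambda_\nu\to\Lambda$ and
$\sigma_\nu^*\Lambda_\nu\to\Lambda'$. If no non-zero element of
$\Lambda$ vanishes to order $\ge4$ at $b$, then every element of
$\Lambda'$ vanishes to order $\ge d-3$ at $a$.
\end{lemma}
\begin{proof}
Using the singular value decomposition and passing to a subsequence, we
may take $\sigma_\nu(t)=\epsilon_\nu t$ with $\epsilon_\nu\to0$,
$a=\infty$ and $b=0$. On $\Lambda_\nu$ the coefficients of
$t^4,\dots,t^d$ are bounded by a fixed multiple of the largest
coefficient of $1,t,t^2,t^3$. After the substitution this multiple tends
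to $0$. Hence $\Lambda'$ consists of polynomials of degree at most $3$.
\end{proof}

%===========================================================
\section{One projection with an unknown projection operator}
\label{sec:one}

\subsection{Single projection}

Let $X$ be admissible and let $Y_\bO$ be its projection from a general
point $\bO$. A transcendental arc lies on at most one irreducible
surface, and $\bO$ is not on it. So if $X$ is transcendental, $Y_\bO$ is
Zariski dense in the plane. If moreover $\ol X$ is a surface, its
projection to the plane is finite of degree at least $2$.

For algebraic $X$, we write $d$ for the degree of $\ol X$, $C$ for its
normalization and $L$ for the hyperplane bundle on $C$. We have $d\ge4$,
and $d\ge5$ if $C$ is rational. The map $C\to\ol Y_\bO$ is birational
and $\ol Y_\bO$ has degree $d$.

\begin{prop}\label{single}
Let $X$ be admissible and algebraic, and let $\bO$ be general.
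\begin{enumerate}
\item Every line through $\bO$ induces a function of degree at least $2$.
\item The centers whose projected curve is projectively equivalent to
$\ol Y_\bO$ form a set of dimension at most $1$. This set is finite if
$C$ is not rational.
\item No projective transformation of order between $2$ and $d$
preserves $\ol Y_\bO$.
\end{enumerate}
\end{prop}
\begin{proof}
Functions of degree $1$ exist only if $C$ is rational, and they all
agree up to homography. By Lemma \ref{quadric} the lines inducing them
miss $\bO$. This proves (1).

Let $G$ be the group of automorphisms of $C$ preserving the class of
$L$, and let $G_V$ be the stabilizer of $V\subset H^0(C,L)$. A
projective equivalence between two projections of degree $d$ is given by
an element of $G$ carrying one net to the other. The group $G$ is finite
unless $C$ is rational, in which case $G=\PGL_2$. A unipotent
one-parameter subgroup stabilizes only one four-dimensional subspace of
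$S_d$, and that subspace has a base point. So the identity component of
$G_V$ is trivial or a one-dimensional torus.

If $\sigma\notin G_V$ and $\sigma W_\bO\subset V$, then
$W_\bO=V\cap\sigma^{-1}V$, so $\sigma$ determines $\bO$. Since
$\dim G\le3$, a general $\bO$ arises from finitely many such $\sigma$.
This proves (2).

The elements of $G$ of order at most $d$ form a set of dimension at most
$2$. Hence those outside $G_V$ do not preserve a general net. An element
of $G_V$ preserves $W_\bO$ only if it fixes $\bO$, and $G_V$ acts
faithfully on $\PP^3$. If $G_V$ is finite, (3) follows. Otherwise $V$ is
spanned by four monomials, and all but finitely many elements of $G_V$
of order at most $d$ are involutions $t\mapsto\lambda/t$. These exchange
the monomials in pairs, so each fixes just two lines. The fixed points
again fill a set of dimension at most $2$.
\end{proof}

\subsection{The Zariski closure of a correspondence}

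Let $\varphi(t,u)$ be holomorphic, with $u$ in a connected manifold $U$.
We say that it \emph{depends on $k$ parameters} if $k$ is the largest
rank of a map $u\mapsto(\varphi(t^1,u),\dots,\varphi(t^N,u))$. Near a
general point of $U$, the function $\varphi(\cdot,u)$ is then constant
along the leaves of a foliation of codimension $k$.

\begin{lemma}\label{dense}
Let $X_1,X_2$ be arcs and $n_i=\dim\ol X_i$. Let $\Gamma_u$ be the curve
$t\mapsto(X_1(t),X_2(\varphi(t,u)))$. Assume that it satisfies a
bilinear equation $G_u=0$, holomorphic in $u$, and that
$\partial_{t_2}G_u(X_1(t_1),X_2(t_2))\ne0$ along $\Gamma_u$. If
$\varphi$ depends on at least two parameters, then for very general $u$
$$\dim\ol\Gamma_u\ge n_1+n_2-1.$$
\end{lemma}
\begin{proof}
Choose $t^0$ and a connected smooth local hypersurface $U_0\subset U$ on
which the value $\varphi(t^0,u)$ is constant but the function
$\varphi(\cdot,u)$ is not. The curves $\Gamma_u$, $u\in U_0$, thus have
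a common base point. Let $Z$ be a smooth affine dense open subset of the
Zariski closure of $\{G_u:u\in U_0\}$, on which the above derivative
does not vanish at the base point. Each $G\in Z$ defines an implicit
function $t_2=\varphi_G(t_1)$ through that point. Its Taylor
coefficients are regular functions on $Z$, not all constant.

Let $S\subset Z\times\ol X_1\times\ol X_2$ be the Zariski closure of the
points $(G,X_1(t),X_2(\varphi_G(t)))$. It is irreducible. The map
$(G,t)\mapsto(t,\varphi_G(t))$ has generic rank $2$. So the fibers of
$S$ over an open piece of $X_1\times X_2$ have dimension at least
$\dim Z-1$. This piece is Zariski dense in $\ol X_1\times\ol X_2$, and
therefore $\dim S\ge n_1+n_2+\dim Z-1$. The generic fiber of $S\to Z$
thus has dimension at least $n_1+n_2-1$.

Substitute $(X_1(t),X_2(\varphi_G(t)))$ in the monomials of bidegree
$(N,N)$. The Taylor coefficients form a matrix of regular functions on
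$Z$. Its rank over $\C(Z)$ is the value at $N$ of the Hilbert function
of the generic fiber. Its rank at $G_u$ is the corresponding value for
$\ol\Gamma_u$. By density the two ranks agree for some $u\in U_0$. By
semicontinuity, for very general $u\in U$ the Hilbert function of
$\ol\Gamma_u$ is at least that of the generic fiber.
\end{proof}

\subsection{Curves with common projections}

\begin{prop}\label{common}
Let $X$ be admissible. Let $\Sigma$ be a piece of smooth analytic
surface contained in a suitable dense Zariski open subset of $\PP^3$,
which depends only on $X$. Let $X':s\mapsto\bP'(s)$ be any arc. Suppose
that we are given, holomorphically in $\bO\in\Sigma$, an operator $\bM$
with center $\bO$, an operator $\bM'$ and a change of parameter
$t(s,\bO)$, such that
$$\bM'\bP'(s)=\bM\bP(s,\bO),$$
where $\bP(s,\bO)$ represents $X(t(s,\bO))$. Then $\bP=\bA(\bO)\bP'$
with $\bA(\bO)$ invertible. In particular $X'$ is not planar.
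\end{prop}
\begin{proof}
Suppose not. Then the conclusion fails for general $\bO\in\Sigma$. Let
$V'$ be the span of the coordinates of $\bP'$, and $\bO'$ the center of
$\bM'$.

\emph{Step 1: unless $\ol X$ is an elliptic quartic, $t$ depends on two
parameters.} Otherwise two distinct points $\bO,\tilde\bO$, the first of
them general in $\Sigma$, give the same change of parameter. Regard $V$
as a space of functions of $s$. We have $W_\bO=mW'$ and
$W_{\tilde\bO}=\tilde m\tilde W'$, for nets $W',\tilde W'\subset V'$ and
functions $m,\tilde m$. If $\tilde m/m$ is constant, then
$V=W_\bO+W_{\tilde\bO}=mV'$, which is the conclusion. If it is not
constant, take a pencil $\Lambda\subset W'\cap\tilde W'$. Then
$m\Lambda$ and $\tilde m\Lambda$ are distinct pencils of $V$ inducing
the same function. By Lemma \ref{quadric}, $\bO$ lies on the only
quadric containing $X$, which we may exclude.

\emph{Step 2: $X$ transcendental.} Put $n=\dim\ol X$ and
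$n'=\dim\ol{X'}$. The equality of one affine image coordinate is a
bilinear equation, so Lemma \ref{dense} applies. It shows that the
affine coordinates of $\bP'$ and $\bP$ generate a field of transcendence
degree at least $n'+n-1$. But this field is generated by those of $\bP'$
and one more function, which is algebraic over the image coordinates if
$n=2$. Its transcendence degree is therefore at most $n'+n-2$, a
contradiction.

\emph{Step 3: $X$ algebraic.} By Proposition \ref{single}(2), $X'$ is
not planar and $\bO'$ is not constant. So $X'$ lies on irreducible cones
of degree $d$ with different vertices. An irreducible cone with two
vertices is a plane, hence these cones are distinct and $X'$ is
algebraic. Let $C'$ be its normalization and $d'$ its degree. As $\bO'$
moves, the projection from it is in general birational. Thus
$t(\cdot,\bO)$ extends to an isomorphism $\sigma:C'\to C$, and
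$\sigma^*W_\bO$ is the net of $\bO'$ with its base point, if any,
removed. Either $\bO'$ is off $\ol{X'}$ and $d'=d$, or $\bO'$ is the
image of a moving point $p\in C'$ and $d'=d+1$.

If $C$ is not rational, then $\bO'$ sweeps a surface by Proposition
\ref{single}(2), so it is off $\ol{X'}$. Then $\sigma$ matches the two
hyperplane bundles, which leaves finitely many choices. So $\sigma$ is
constant, two of the common nets span $\sigma^*V=V'$, and the conclusion
holds.

\emph{Step 4: $C$ rational.} Here $d\ge5$. By Step 1, the Zariski
closure $T\subset\PGL_2$ of our family of maps $\sigma$ is irreducible
of dimension at least $2$. By constructibility, a general $\sigma\in T$
satisfies the equality of nets of Step 3 for some $\bO$ and $\bO'$ of
the same kind. The closure of $T$ in the $\PP^3$ of matrices meets the
quadric $\PP^1\times\PP^1$ of singular matrices in a set which projects
onto both factors. So we can apply Lemma \ref{limit} to the nets
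$W_\bO$, with $b$ a general point of $C$, at which the vanishing orders
of $V$ are $0,1,2,3$.

In the limit we obtain a net in $V'$ whose base divisor contains
$(d-3)a$ if $d'=d$, and contains $p_0+(d-3)a$, with $p_0=\lim p$, if
$d'=d+1$. Thus $a$ is a singular branch of $\ol{X'}$, and $p_0$ has the
same image as $a$. Consequently $\sigma(a)$ is a singular branch of
$\ol Y_\bO$, and $\sigma(p_0)$ has the same image as $\sigma(a)$. A
general projection of $\ol X$ creates no singular branch, and brings no
new branch through an existing one. Hence $\sigma(a)$ and $\sigma(p_0)$
are constant on $T$. As $\dim T\ge2$, we get $p_0=a$, and in coordinates
with $a=\sigma(a)=\infty$ the set $T$ is the affine group.

Put $e=d'-d$. The branch of $\ol{X'}$ at infinity has multiplicity at
least $d'-3$. The same then holds for $\ol Y_\bO$, and so for $\ol X$
because $\bO$ is general. Hence there are monic polynomials $H',H$ of
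degrees $d',d$ with
$$V'\subset\C H'+S_3,\qquad V\subset\C H+S_{3-e}.$$
The equality of nets gives $H'\equiv c\,(t-p)^e\sigma^*H$ modulo $S_3$,
for a constant $c$. Normalize the roots $\rho_k$ of $H$ to have sum $0$.
Those of $\sigma^*H$ are $\lambda\rho_k+\mu$, with $(\lambda,\mu)$
general. If $e=0$, the coefficient of $t^{d-1}$ shows that $d\mu$ is
constant, which is absurd. If $e=1$, the coefficients of $t^d$ and
$t^{d-1}$ show that both
$$p+d\mu\qquad\text{and}\qquad p^2+d\mu^2+\lambda^2\sum\rho_k^2$$
are constant. On eliminating $p$, the term $(d^2+d)\mu^2$ remains, which
is again absurd.
\end{proof}

%============================================================
\section{Three projections with unknown projection operators}
\label{sec:three}

A false reconstruction may match three different pieces of a curve, one
in each image. We therefore allow three unrelated arcs.

\begin{theorem}\label{family}
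Let $X_1,X_2,X_3$ be admissible arcs and let $U\subset(\PP^3)^3$ be open
and connected. Suppose that we are given, holomorphically in
$u=(\bO_1,\bO_2,\bO_3)\in U$, operators $\bM_i$ with centers $\bO_i$,
operators $\bM'_i$, an arc $X':s\mapsto\bP'(s,u)$ and changes of
parameter $t_i(s,u)$, such that
\begin{equation}\label{same}
\bM'_i\bP'=\bM_i\bP_i\qquad(i=1,2,3),
\end{equation}
where $\bP_i$ represents $X_i(t_i(s,u))$. Then for general $u$ there are
invertible matrices $\bA_i(u)$ with $\bP_i=\bA_i\bP'$.
\end{theorem}

The proof occupies this section. We shrink $U$ so that each $\bO_i$ is
general for $X_i$. We write $\bO'_i$ for the center of $\bM'_i$ and
$Y_i$ for the common image in (\ref{same}).

\subsection{Dimension analysis}

The centers $\bO'_i$ are distinct for general $u$. Indeed, if
$\bO'_i=\bO'_j$ identically, then $Y_i$ is always a projective image of
$Y_j$. Fixing $\bO_j$ and moving $\bO_i$, we contradict Proposition
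\ref{common} for the planar arc $Y_j$.

Pull back the epipolar equation of $(\bM'_1,\bM'_2)$ by $\bM_1$ and
$\bM_2$. The result is a bilinear form $E_{12}(u)$ of rank $2$ on
$\C^4\times\C^4$, taken up to scale. Such a form is the same thing as a
triple $(\ell_1,\ell_2,\eta)$, made of two lines and a homography
between their pencils of planes. Here $\bO_i\in\ell_i$, and the two
lines induce the same function of $s$. Let $f_3$ be the generic rank of
$E_{12}$ as a function of $\bO_3$ alone. Define $f_1$ and $f_2$ in the
same way.

\begin{prop}\label{rank}
If some $f_i$ is at most $1$, the conclusion of Theorem \ref{family}
holds.
\end{prop}
\begin{proof}
Say $f_3\le1$. Through a general $u$ there is a surface on which
$\bO_1$, $\bO_2$ and $E_{12}$ are constant. After changes of coordinates
in the images and in the space of $X'$, the four operators
$\bM_1,\bM_2,\bM'_1,\bM'_2$ are constant on it. Since $Y_1$ is not a
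line, $X'$ is not contained in a plane through $\bO'_1$ and $\bO'_2$. So
the cones over $Y_1$ and $Y_2$ meet transversally at a general point of
$X'$, and $X'$, parametrized by $t_1$, is constant too. Proposition
\ref{common} gives $\bP_3=\bA_3\bP'$.

As this holds for general $u$, we may now take $X'$ to be the fixed arc
$X_3$. Two more applications of Proposition \ref{common} give $\bA_1$
and $\bA_2$.
\end{proof}

It remains to show that the assumption
\begin{equation}\label{two}
f_1,f_2,f_3\ge2
\end{equation}
is contradictory. Under it, $u\mapsto(\bO_1,\bO_2,E_{12})$ has rank at
least $8$. Since $\bO_i\in\ell_i$, it follows that
\begin{equation}\label{six}
u\mapsto E_{ij}(u)\ \text{ has rank at least $6$, for each pair }i\ne j.
\end{equation}

If two of the $X_i$ are algebraic, then $X'$ lies on two distinct
irreducible algebraic cones. So $X'$ is algebraic, and hence so are the
third image and the third arc. Thus either all three arcs are algebraic,
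or at least two are transcendental.

\subsection{Transcendental arcs}

\begin{prop}
If $X_1$ and $X_2$ are transcendental, then (\ref{two}) is impossible.
\end{prop}
\begin{proof}
Assume (\ref{two}), and put $n_i=\dim\ol X_i$. Consider the
correspondence $\varphi=t_2\circ t_1^{-1}$. When $\varphi$ is fixed, the
line $\ell_1$ determines the function induced by $\ell_2$. By Lemma
\ref{quadric} it determines $\ell_2$, which contains the general point
$\bO_2$, and then $\eta$. Lines depend on four parameters, so by
(\ref{six}) $\varphi$ depends on at least two.

Fix a very general $u$ and let $K'$ be the function field of $\ol{X'}$.
Take as affine coordinates of $\bP_i$ the two image coordinates, which
lie in $K'$, and a third coordinate $r_i$. Lemma \ref{dense}, with
$G_u=E_{12}(u)$, gives
\begin{equation}\label{trdeg}
\trdeg K'(r_1,r_2)\ge n_1+n_2-1.
\end{equation}
We obtain an upper bound by differentiating (\ref{same}).

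Let $\pi'=(\pi'_1,\pi'_2,\pi'_3)$ be the three projections of the space
of $X'$, in affine coordinates, and let $J$ be the $6\times3$ Jacobian
matrix of $\pi'$ at $\bP'$. Its left kernel $\mathcal K$ has dimension
$3$ over $K'$. The four rows belonging to the last two images already
have rank $3$. So $\mathcal K$ has a basis $\nu_1,\nu_2,\nu_3$ whose
components in the first image are $(1,0)$, $(0,1)$ and $(0,0)$. For
$\nu_3$ we take the differential of the epipolar equation $\Phi$ of the
pair $(\bM'_2,\bM'_3)$.

The three planes joining the centers $\bO'_i$ to the tangent line of
$X'$ are pairwise distinct and belong to one pencil. Their linear
relation gives a vector
$$\kappa=k_1\nu_1+k_2\nu_2+k_3\nu_3,$$
whose component in each image is a non-zero covector annihilating the
tangent to $Y_i$. Here the $k_l$ are functions of $s$, and $k_1k_2\ne0$
because $Y_1$ is not a line. Write $K'(\kappa)$ for the field generated
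over $K'$ by their ratios. It is contained in the field generated by
$K'$ and the two slopes of the tangent to $X'$.

Now keep $\bM_2,\bM_3$ fixed. If $(\xi_1,\xi_2,r_1)$ are the coordinates
of $\bP_1$, the projections from centers near $\bO_1$ can be written as
$$(\xi_1+\lambda_1r_1,\ \xi_2+\lambda_2r_1)/(1+\lambda_3r_1).$$
Apply $\delta_j=\partial/\partial\lambda_j$, at $\lambda=0$, to the
affine form of (\ref{same}), and multiply by $\kappa$. The term
$J\,\delta_j\bP'$ disappears, and so do the terms containing
$\delta_jt_i$. What remains is
\begin{equation}\label{linear}
r_1k_j=a_{j1}k_1+a_{j2}k_2+a_{j3}k_3\quad(j=1,2),\qquad
a_{jl}=\nu_l\cdot(\delta_j\pi')(\bP')\in K'.
\end{equation}
Hence $r_1\in K'(\kappa)$, and by symmetry $r_2\in K'(\kappa)$.

We claim that $X'$ is Zariski dense in $\PP^3$. Otherwise its tangent
lies in the tangent plane of a surface, and $\trdeg K'(\kappa)\le3$.
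Then $n_1=n_2=2$ by (\ref{trdeg}). So $r_1,r_2$ are algebraic over $K'$,
which has transcendence degree at most $2$. This contradicts
(\ref{trdeg}).

Differentiating the identity $\Phi(\pi'_2,\pi'_3)=0$ gives
$a_{j3}=-(\delta_j\Phi)(\pi'_2\bP',\pi'_3\bP')$. Since $X'$ is dense,
this vanishes only if $\delta_j\Phi$ is a multiple of $\Phi$. As
$f_1\ge2$, we conclude that
$$(a_{13},a_{23})\ne(0,0).$$
Eliminating $r_1$ from (\ref{linear}) therefore gives a non-trivial
quadratic equation for $(k_1:k_2:k_3)$ over $K'$. So
$\trdeg K'(\kappa)\le4$, and by (\ref{trdeg}) one of $n_1,n_2$ equals
$2$. Say $n_1=2$.

Then $r_1$ is algebraic of degree at least $2$ over $\C(\xi_1,\xi_2)$.
This field is algebraically closed in $K'=\C(\PP^3)$, so $r_1\notin K'$.
It follows that the matrix
$$\begin{pmatrix}a_{11}-r_1&a_{12}&a_{13}\\
a_{21}&a_{22}-r_1&a_{23}\end{pmatrix}$$
has rank $2$, since one of the minors involving the last column has
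degree exactly $1$ in $r_1$. Thus $K'(\kappa)=K'(r_1)$. This field has
transcendence degree $3$, so $n_2=2$ as well, and by symmetry
$$K'(r_1)=K'(r_2).$$

Let $B_i$ be the branch curve of the normalization of the surface
$\ol X_i$ over the $i$th image plane. It depends only on $\bO_i$. The
branch divisor in $\PP^3$ of the extension $K'(r_i)/K'$ is the cone over
$B_i$ with vertex $\bO'_i$. These two cones coincide, so they consist of
planes through $\bO'_1$ and $\bO'_2$. There are at least two planes,
because $\C^3$ is simply connected. Hence each $B_i$ is a union of at
least two lines through the epipole, and $\eta$ matches these lines.
Given $\bO_1$ and $\bO_2$, this fixes the epipoles and leaves at most
one parameter for $\eta$. So $f_3\le1$, a contradiction.
\end{proof}

\subsection{Algebraic arcs}

Let $C_i$ be the normalization of $\ol X_i$. A triple
$(\ell_1,\ell_2,\eta)$ defines two coverings $z_i:C_i\to\PP^1$ of the
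same line. As in \cite{KFT}, we study their fiber product through
monodromy. Here the triple need not come from the true cameras.

\begin{prop}\label{reducible}
For admissible algebraic $X_1,X_2$, the triples $(\ell_1,\ell_2,\eta)$
for which $C_1\times_{\PP^1}C_2$ is reducible form a constructible set
of dimension at most $5$.
\end{prop}
\begin{proof}
We start with a single admissible curve. Call two lines
\emph{equivalent} if the coverings they induce differ by automorphisms
of $C$ and of $\PP^1$.

\emph{(a) Every equivalence class has dimension at most $2$.} If $C$ is
not rational, this follows from Lemma \ref{quadric}(3) and
$\dim\mathrm{Aut}(C)\le1$. Let $C$ be rational, and suppose that a class
has dimension at least $3$. Secants, tangents and lines through singular
points depend on two parameters. So the class induces a function $z$ of
degree $n\ge d-1\ge4$. By Lemma \ref{quadric}, a general line of the
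class is determined by its function. Hence $z\circ\sigma$ is induced by
a line for general $\sigma\in\PGL_2$. If $\Lambda\subset S_n$ is the
pencil of $z$, this means that $m_\sigma\,\sigma^*\Lambda\subset V$ for
some form $m_\sigma\ne0$. Let $\sigma^{-1}$ tend to a matrix of rank one
with general image $b$, and apply Lemma \ref{limit} to the pencils
$\sigma^*\Lambda$. We find that $\Lambda$ has a base point, which is
false.

\emph{(b) The class of a general line has dimension at most $1$.} The
lines equivalent to a general one, with pencil $\Lambda$, have pencils
$\sigma\Lambda\subset V$, with $\sigma$ in the group $G$ of Proposition
\ref{single}. The pairs $(\sigma,\Lambda)$ with
$\Lambda\subset V\cap\sigma^{-1}V$ depend on at most $1+4$ parameters
when $\sigma\in G_V$, and on at most $3+2$ otherwise. Since $\Lambda$
depends on $4$, (b) follows.

Now suppose that an irreducible family of reducible triples has
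dimension at least $6$. The Galois closures of $z_1$ and $z_2$ are not
linearly disjoint, so they share a non-trivial subcovering. Thus $z_1$
and $z_2$ have at least two common branch points, and $\eta$ has at most
one parameter when the lines are given. One of the lines, say $\ell_1$,
therefore moves with at least three parameters. By \cite{PS}, the
monodromy of $z_1$ is in general the symmetric group on $n$ sheets, and
$n\ge\deg\ol X_1-1\ge3$.

In the Galois group of the compositum, the subgroup fixing $\C(C_2)$ is
intransitive on these $n$ sheets. So is its normal core, which must then
act trivially on them. Hence $z_1$ is a subcovering of the Galois
closure of $z_2$. This has two consequences. First, $\ell_2$ determines
the class of $\ell_1$ up to finitely many choices. Second, all branch
points of $z_1$ are branch points of $z_2$. There are at least three of
them, because $z_1$ is not cyclic, so the lines determine $\eta$ up to
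finitely many choices.

The pairs $(\ell_1,\ell_2)$ therefore have at least six parameters. By
(a), $\ell_2$ is a general line. The same argument with the indices
exchanged shows that $\ell_1$ is general. But then (b) leaves at most
five parameters, a contradiction.
\end{proof}

Let $Y$ be an irreducible plane curve. Given distinct points
${\bf e},{\bf e}'$, choose affine coordinates $(y,z)$ in which the lines
through ${\bf e}$ and ${\bf e}'$ are $y=\mathrm{const}$ and
$z=\mathrm{const}$. We call $({\bf e},{\bf e}')$ a \emph{splitting} of
$Y$ if there are non-constant rational functions $g,h$ with
$g(y)=h(z)=w$ on $Y$ and
$$\C(Y)=\C(y)\otimes_{\C(w)}\C(z).$$
In that case $\C(w)=\C(y)\cap\C(z)$, while $\deg g=[\C(Y):\C(z)]$ and
$\deg h=[\C(Y):\C(y)]$.

\begin{prop}\label{split}
A general projection $Y$ of an admissible algebraic curve has finitely
many splittings.
\end{prop}
\begin{proof}
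The degrees of $g$ and $h$ lie between $2$ and $d$, by Proposition
\ref{single}(1). So the data $(y,z,g,h)$ form a constructible set. If
the statement fails, there is a holomorphic one-parameter family of them
in which ${\bf e}$ or ${\bf e}'$ moves. We may assume that a moving
point has non-zero velocity and avoids the singular points of $Y$. Let
$\delta$ be the derivative with respect to the parameter. A change of
affine chart is projective, so
$$\delta y=a_0+a_1y+a_2z+y(c_1y+c_2z),\qquad
\delta z=b_0+b_1y+b_2z+z(c_1y+c_2z).$$
The point ${\bf e}$ is stationary exactly when $a_2=c_2=0$, the point
${\bf e}'$ when $b_1=c_1=0$, and the line at infinity when $c_1=c_2=0$.

Put $\psi(y)=(a_2+c_2y)g'(y)$, $\chi(z)=(b_1+c_1z)h'(z)$ and $k=\C(w)$.
Differentiating $g(y)=h(z)$ gives $z\psi(y)-y\chi(z)\in\C(y)+\C(z)$.
This says that $\psi\otimes z=y\otimes\chi$ in
$(\C(y)/k)\otimes_k(\C(z)/k)$. Since $y,z\notin k$, there are
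$A,\tilde A,B\in k$ with
\begin{equation}\label{AB}
\psi=A+By,\qquad\chi=\tilde A+Bz.
\end{equation}

Suppose that $B=0$ for some value of the parameter, and say that
${\bf e}$ moves. The non-zero holomorphic vector field
$(a_2+c_2y)\partial_y$ is then the pull-back by $g$ of a rational vector
field. So it vanishes at every ramification point of $g$. Hence $g$ is a
cyclic covering, ramified at $\infty$ and at one point $y_0$. The map
$(y,z)\mapsto(y_0+\zeta(y-y_0),z)$, with $\zeta$ of order $\deg g$,
preserves $Y$. This contradicts Proposition \ref{single}(3).

So $B\ne0$ throughout, and both points move. They have multiplicity at
most $1$ on $Y$. Therefore $\deg g,\deg h\ge d-1\ge3$, and the polar
divisors of $y$ and $z$ have a common part of degree at least
$d-2\ge2$. In particular $g(\infty)=h(\infty)$, and we take this value
to be $\infty$. If $\alpha,\beta$ are the orders of these two poles, the
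common part has degree $\min(\alpha,\beta)$. Thus $\alpha,\beta\ge2$.

For two branches $y_1(w),y_2(w)$ of $g^{-1}$, equation (\ref{AB}) gives
$$B(w)=\frac{\psi(y_1)-\psi(y_2)}{y_1-y_2},\qquad
A(w)=\psi(y_1)-B(w)y_1.$$
These are bounded near every finite $w$, so $A$ and $B$ are polynomials.
Choosing two branches that tend to $\infty$ with $w$, we get
$B=O(|w|^{1-1/\alpha})$ and $A=O(|w|)$. Hence
$$(a_2+c_2y)g'=A_1g+A_0+By$$
with constants $A_0,A_1,B$. The leading terms give $A_1=\alpha c_2$. If
$c_2=0$, then $\deg g\le2$, which is false. So $c_2\ne0$, and
integration gives $g=c(y-y_0)^\alpha+(\text{linear})$. Likewise
$h=\tilde c(z-z_0)^\beta+(\text{linear})$.

The equation of $Y$ is now $g(y)=h(z)$, with $\alpha,\beta\in\{d-1,d\}$
and $\max(\alpha,\beta)=d$. If $\alpha\ne\beta$, the line at infinity is
the tangent at a flex. If $\alpha=\beta$, it passes through $d$ distinct
flexes. Only finitely many lines have one of these properties. So the
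line at infinity is stationary, contrary to $c_2\ne0$.
\end{proof}

\begin{prop}
If $X_1,X_2,X_3$ are algebraic, then (\ref{two}) is impossible.
\end{prop}
\begin{proof}
Assume (\ref{two}) and take $u$ general. Regard
$K_i=\C(C_i)=\C(\ol Y_i)$ as a subfield of $K'=\C(\ol{X'})$. Any two of
the $K_i$ generate $K'$. By (\ref{six}) and Proposition \ref{reducible},
$K_i$ and $K_j$ are linearly disjoint over the field of the function
induced by the line $\bO'_i\bO'_j$.

Suppose first that the $\bO'_i$ are collinear. We can write
$K_i=\C(z,y_i)$ with $y_3=y_1+y_2$. Let $R_i$ be the set of conjugates
of $y_i$ over $\C(z)$. The products $|R_i||R_j|$ all equal $[K':\C(z)]$,
so the three sets have the same size, which is at least $2$. Linear
disjointness gives $R_1+R_2\subset R_3$. Hence $R_1+c=R_3=R_1+\tilde c$
for two distinct $c,\tilde c\in R_2$. In characteristic zero, no
non-empty finite set is stable under a non-zero translation.

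So the centers are not collinear, and we place them at infinity on the
three coordinate axes. Then
$$K_1=\C(y,z),\qquad K_2=\C(z,x),\qquad K_3=\C(x,y).$$
By linear disjointness, the minimal polynomial of $x$ over $K_1$ is also
its minimal polynomial over $\C(z)$ and over $\C(y)$. Its coefficients
lie in $k=\C(y)\cap\C(z)$. They are not all constant, so $k=\C(w)$ by
L\"uroth's theorem. Moreover $k(x)$ and $\C(z)$ are linearly disjoint
over $k$. Thus
$$[\C(z):k]=[K_2:k(x)]\le[K_2:\C(x)]=[K':K_3]=[K_1:\C(y)]\le[\C(z):k].$$
Equality holds throughout. Hence $k\subset\C(x)$ and
$$K_1=\C(y)\otimes_k\C(z),\qquad K_2=\C(z)\otimes_k\C(x).$$
So the two epipoles in the first image form a splitting of $\ol Y_1$,
and those in the second form a splitting of $\ol Y_2$. The homography
$\eta$ identifies the two resulting coverings $z\mapsto w$.

Given $\bO_1$ and $\bO_2$, Proposition \ref{split} leaves finitely many
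choices for the epipoles and for these coverings. Each covering has at
least two ramification points, which $\eta$ must match. So $\eta$ has at
most one parameter and $f_3\le1$, a contradiction.
\end{proof}

Together with Proposition \ref{rank}, this proves Theorem \ref{family}.

%==================================
\section{Recovering a smooth curve}
\label{sec:smooth}

We now work over $\R$. A \emph{smooth curve} is a $C^\infty$ immersion
into $\R\PP^3$ of a one-dimensional manifold with countably many
components. A \emph{subarc} is its restriction to an open interval. The
curve is \emph{admissible} if no subarc lies in a plane or on a rational
curve of degree at most $4$.

\begin{definition}
Let $X$ be a smooth curve and $\bM_1,\bM_2,\bM_3$ projection operators.
A \emph{reconstruction} consists of a smooth curve $X'$ without straight
segments and of three arbitrary operators $\bM'_i$, such that
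$$\bM'_i(X')\subset\bM_i(X)\qquad(i=1,2,3).$$
It is \emph{correct} if every subarc of $X'$ contains a subarc $\gamma$
for which there are $\bA_1,\bA_2,\bA_3\in\PGL_4(\R)$ with
$$\bA_i\gamma\subset X\qquad\text{and}\qquad\bM'_i\cong\bM_i\bA_i.$$
\end{definition}

Here $\bA_1$ is a change of basis, and each $\bA_i\bA_1^{-1}$ carries a
piece of $X$ into $X$. These are the two ambiguities of the
introduction.

To pass from smooth to holomorphic functions we use Seidenberg's
embedding theorem \cite{Sei}, a full proof of which is in \cite{PPR}:
\emph{a field with $m$ commuting derivations, finitely generated over
$\Q$ as a differential field, embeds as a differential field into the
meromorphic functions on some domain of $\C^m$.} We also need the
following lemma.

\begin{lemma}\label{flat}
Let $\mathcal F$ be a countable set of smooth functions on an open set
$Q\subset\R^n$. There is a countable collection of submanifolds of $Q$
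with the following property. Each $q\in Q$ lies on a member $N$ such
that, for every $f\in\mathcal F$ with $f(q)=0$, the restriction $f|_N$
vanishes to infinite order at $q$.
\end{lemma}
\begin{proof}
Start with $Q$. Whenever $N$ is in the collection, choose a countable
atlas of $N$. In each chart, for each $f\in\mathcal F$ and each
multi-index $\alpha$, add the hypersurface
$\{\partial^\alpha f=0,\ d(\partial^\alpha f)\ne0\}$ of $N$ to the
collection. Given $q$, take a member $N\ni q$ of least dimension. If
$f|_N$ vanished at $q$ to a finite positive order, one of these
hypersurfaces would contain $q$.
\end{proof}

\begin{theorem}\label{main}
For a smooth curve $X\subset\R\PP^3$ the following are equivalent.
\begin{enumerate}
\item $X$ is admissible.
\item There is a set of measure zero in $(\R\PP^3)^3$ such that, for all
operators $\bM_1,\bM_2,\bM_3$ whose triple of centers is outside it,
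every reconstruction is correct.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). We discard countably many null sets of triples, all
depending only on $X$. The first consists of the triples with a center
on a tangent line of $X$.

\emph{Step 1: local equations.} Consider an incorrect reconstruction.
Replace $X'$ by a subarc containing no $\gamma$ as in the definition. We
may then shrink it at will, and so assume that its three projections are
immersions. By Baire's theorem we may assume that each lies in the image
of a single piece of $X$ embedded by $\bM_i$. This gives smooth changes
of parameter $t_i$ with $\bM'_i\bP'(s)\cong\bM_iX(t_i(s))$.

If the three centers $\bO'_i$ coincide, project $X'$ from this point
into a plane. Then replace $\bM'_2$ by an operator with the same
restriction to the plane and another center. The new reconstruction is
planar, so it is still incorrect. We may thus assume, after renumbering,
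that $\bO'_1\ne\bO'_2$. Shrinking again, $X'$ misses the line
$\bO'_1\bO'_2$ and is transverse to the planes through it. Take $s=t_1$.

Let $q\in\R^{72}$ denote the six matrices. Consider the four affine
equations in the first two images, together with one equation in the
third, for a coordinate with non-zero derivative along $Y_3$. By the
implicit function theorem they determine $\bP',t_2,t_3$ locally as
smooth functions of $(s,q)$. The non-degenerate solutions of such
equations form second countable manifolds. So countably many charts
$I\times Q$ of the variables $(s,q)$, depending only on $X$, cover all
cases.

On each chart choose smooth vectors $\bP'$ and $\bP_i\cong X(t_i)$,
scaled so that one non-vanishing coordinate of $\bM_i\bP_i$ equals that
of $\bM'_i\bP'$. Then (\ref{same}) holds identically for $i=1,2$. Our
reconstruction gives a point $q_0\in Q$ and an interval $I_0\subset I$
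such that it also holds for $i=3$ on $I_0\times\{q_0\}$.

\emph{Step 2: Wronskians.} Recall that smooth functions whose Wronskian
vanishes on an interval are linearly dependent on a subinterval.
Shrinking $I_0$, we can arrange the following on $I_0\times\{q_0\}$.
\begin{itemize}
\item[(a)] The Wronskian of the four coordinates of each $\bP_i$ does
not vanish.
\item[(b)] For each $i$, either the subarc $X(t_i(I_0))$ lies on an
irreducible algebraic curve, necessarily admissible, or some $16$ cubic
monomials in $\bP_i$ have a non-vanishing Wronskian.
\item[(c)] Either the Wronskian of $\bP'$ is identically zero, or the
Wronskian of one coordinate of $\bP'$ and the four coordinates of some
$\bP_i$ does not vanish.
\end{itemize}
For (b), shrink until all smaller subarcs have the same Zariski closure,
which is then irreducible. If it is not a curve, it is contained in at
most four independent cubics. If (c) could not be arranged, we would
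have $\bP_i=\bA_i\bP'$ on a subinterval, with $\bA_i$ invertible. Then
$\bM'_i=\bM_i\bA_i$, contrary to the choice of $X'$.

\emph{Step 3: a formal family.} Take the polynomials with rational
coefficients in $q$ and in the $s$-derivatives of all orders of
$\bP',\bP_1,\bP_2,\bP_3$, and evaluate them at the rational points of
$I$. This gives a countable set $\mathcal F$ of functions on $Q$. Apply
Lemma \ref{flat}. For each resulting $N$, discard the critical values of
the map $N\to(\R\PP^3)^3$ given by the centers of the $\bM_i$. By Sard's
theorem they form a null set.

Suppose that the centers of $q_0$ have not been discarded, and let $N$
be given by the lemma for $q_0$. There is a smooth local section
$u\mapsto q(u)\in N$ with $q(0)=q_0$, where $u\in\R^9$ are affine
coordinates for the three centers. Choose a rational $s_0\in I_0$, and
replace all our functions by their Taylor series in $(s-s_0,u)$.

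All $s$-derivatives of $\bM'_3\bP'-\bM_3\bP_3$ vanish at $(s_0,q_0)$. By
the choice of $N$ they vanish to infinite order in $u$. Hence
(\ref{same}) holds for the series, for all three $i$. In the same way,
in the first case of (c) the series of the Wronskian of $\bP'$ is zero.
The non-vanishing Wronskians in (a), (b), (c) have non-zero series. In
the first case of (b), the series $\bP_i$ satisfies the equations of the
algebraic curve.

\emph{Step 4: a holomorphic family.} Consider the differential field
generated by these series and by the coefficients of the equations just
mentioned. Embed it into the meromorphic functions of $(s,u)$ on a
domain of $\C^{10}$. The embedding preserves every differential
polynomial equation and inequation.

So, on a smaller domain, we have holomorphic operators independent of
$s$, the centers of the $\bM_i$ have non-zero Jacobian in $u$, and
(\ref{same}) holds. The maps $\bP'$ and $\bP_i$ into $\PP^3$ are
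immersive in $s$. Each $\bP_i$ has rank one as a map of $(s,u)$, so it
has the form $X_i(t_i(s,u))$ for a holomorphic arc $X_i$.

These arcs are admissible. They are not planar by (a). In the first case
of (b), $X_i$ lies on a conjugate of an admissible curve, which has the
same degree and genus. In the second, the cubic forms span at least $16$
dimensions on $X_i$, whereas they span at most $13$ on a rational curve
of degree at most $4$. Now (c) contradicts Theorem \ref{family}. This
proves (2).

\emph{Step 5: the converse.} Let $X_0$ be a subarc of $X$ lying in a
plane or on a rational curve of degree at most $4$. By Sard's theorem,
almost every $\bO_1$ lies on only countably many chords of $X$. For such
a center, a correct reconstruction with $\bM'_1(X')\subset\bM_1(X_0)$
contains a projective copy of a piece of $X_0$. We construct
reconstructions that do not, for an open set of triples.

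If $X_0$ is planar, its three images are projectively equivalent. Take
$\bO'_1=\bO'_2=\bO'_3$, and let $X'$ be an arc with non-zero torsion on
the cone over the image. If $X_0$ is straight, take an arc of a conic in
that cone instead.

Otherwise $X_0$ is the projection of an arc of the rational normal
quartic $R\subset\R\PP^4$ from a point $v$, with $v\in R$ in the case of
a twisted cubic. Centers in $\R\PP^3$ correspond to lines through $v$.
The general orbits of $\PGL_2(\R)$ in $\R\PP^4$ are locally the level
hypersurfaces of the invariant $j$ of binary quartics. This invariant is
not constant on the general line through $v$. If it were, its derivative
would vanish in the direction of every vector in the orbit of $v$, and
these vectors span $\R^5$.

Choose a general point $v'$. The line $vv'$ is transverse at $v'$ to the
orbit of $v'$. So any three lines $\lambda_i$ through $v$, close to this
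one, contain points $\sigma_iv'$ with $\sigma_i$ close to the identity.
The projection of $R$ from $\lambda_i$ is equivalent to its projection
from $\sigma_i^{-1}\lambda_i$, a line through $v'$. Hence a short arc of
the projection of $R$ from $v'$ is a reconstruction. It is not
equivalent to a piece of $X_0$, because $v'$ is not in the orbit of $v$.
\end{proof}

%=============================================
\section{Applications to computational vision}

\subsection{Structure and motion from curves}

A projection operator is a pinhole camera. Call $X$ \emph{asymmetric} if
the identity is the only projective transformation carrying a subarc of
$X$ into $X$. For such curves the local statement of Theorem \ref{main}
becomes global.

\begin{theorem}
Let $X$ be a compact, admissible and asymmetric smooth curve. For almost
every triple of centers, every reconstruction has the following
properties.
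\begin{enumerate}
\item There is a unique $\bA\in\PGL_4(\R)$ with $\bM'_i\cong\bM_i\bA$
for $i=1,2,3$, and $\bA X'\subset X$.
\item If $X'$ is compact and $\bM'_1(X')=\bM_1(X)$, then $\bA X'=X$.
\item If $\bM_i$ and $\bM'_i$ are finite cameras with the same internal
parameters, for each $i$, then $\bA$ is a similarity.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main} and asymmetry, $\bA_1=\bA_2=\bA_3$ on each
$\gamma$. A transformation preserving all the lines through two distinct
points is the identity, so the cameras determine this common value.
Hence one $\bA$ serves for a dense set of subarcs, and (1) follows
because $X$ is closed.

Only countably many chords pass through $\bO_1$. So in (2) the closed
set $\bA X'$ contains all but countably many points of $X$, and hence
all of them.

In (3), $\bA$ carries the absolute conic to a conic lying on the three
cones $\|\bP-\bO_i\|^2=0$. Two such cones meet in the absolute conic and
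in a conic of the plane bisecting their vertices. The planes bisecting
$\bO_1\bO_2$ and $\bO_1\bO_3$ are different. So $\bA$ preserves the
absolute conic.
\end{proof}

Two cameras never give (1). Take a point of $X$ off the line
$\bO_1\bO_2$ at which $X$ is transverse to the planes through that line.
The implicit function theorem, used as in Step 1 above, gives an arc
$X'$ for \emph{every} pair $(\bM'_1,\bM'_2)$ close to $(\bM_1,\bM_2)$.
Thus every nearby fundamental matrix is compatible with fragments of the
two images.

\subsection{Earlier work and discussion}

\begin{enumerate}
\item For algebraic curves, the epipolar geometry is recovered up to a
finite ambiguity from two complete images in \cite{KFT,KS}. With a third
image, Theorem \ref{main} gives uniqueness, requires only a fragment,
and drops algebraicity for both the true curve and its competitors. The
twisted cubic and the rational quartics, whose projections have class at
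most $6$, are exceptional in both settings.

\item Methods that compute general curves and cameras without point
correspondences were given by Berthilsson, {\AA}str\"om and Heyden
\cite{BA,BAH}, and for partially visible curves by Nurutdinova and
Fitzgibbon \cite{NF}. Our theorem says for which curves the solution
they seek is determined by three views. We know of no earlier proof of
such a statement.

\item The relation $\kappa$ between three tangent planes is the
classical trifocal constraint for lines \cite{HZ}. The transfer of
curvature between three views of known geometry is treated in \cite{SZ}.
Fabbri and Kimia \cite{FK} develop the differential geometry of curves
in several views, including the absence of local constraints in two
views. Faugeras and Papadopoulo \cite{FP} study the related problem for
a continuously moving camera.

\item Deciding whether one plane curve is an image of a given space
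curve is the subject of \cite{BKH}. Proposition \ref{common} limits how
many images two different space curves can share.
\end{enumerate}

Our results concern exact data. They give neither an explicit
description of the exceptional triples of centers nor a bound on the
effect of noise.

\end{document}
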